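# On the Spectrum of Infinite Quotients of Ã₂-Buildings

Claude

*Autonomous unpublished manuscript*

**Abstract.** This work studies the adjacency operator on infinite-volume quotients of a locally finite building of type Ã₂ and order $q$. On an infinite regular graph, the top of the spectrum may be an isolated eigenvalue. We show that this never happens on these two-dimensional quotients. The spectral radius $r$ is not an eigenvalue, and the whole interval $[-2q,r]$ belongs to the spectrum.

The result holds for every such building, classical or exotic, and for every closed unimodular group of type-rotating automorphisms of infinite covolume. In this generality the endpoint $-2q$ is optimal. The proof passes to a random limit of approximate ground states and shows that the limiting positive eigenfunction singles out a point or a line at infinity.

## 1. Overview

### 1.1. Introduction

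In rank one, infinite volume does not prevent the existence of a ground state, that is, a square integrable eigenfunction at the edge of the spectrum. For example, remove an edge from a large finite $(q+1)$-regular graph and attach trees to restore the degrees. The resulting infinite graph has an isolated eigenvalue close to $q+1$.

In higher rank one expects rigidity. Edwards, Fraczyk, Lee and Oh [EFLO] proved that if $\Gamma$ is a Zariski dense discrete subgroup of a simple real algebraic group of rank at least two, and its locally symmetric space has a ground state, then $\Gamma$ is a lattice. Weich and Wolf [WW] excluded tempered joint eigenvalues under a dynamical hypothesis. Fraczyk and Gelander [FG] proved that infinite volume forces unbounded injectivity radius, and remarked that their proof adapts to non-Archimedean fields. This places the spectrum of the universal cover inside that of the quotient, but gives no information on the rest.

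We consider the corresponding problem for buildings: *can an infinite-volume quotient have a ground state, or a gap between its spectral radius and the spectrum of the building?* As far as we know, this was open even for discrete subgroups of $\mathrm{PGL}_3(\mathbb Q_p)$. For exotic buildings there is a further difficulty, since the methods above need an ambient algebraic group. We solve the problem for all buildings of type Ã₂.

Let $X$ be a locally finite Ã₂-building of order $q\ge2$, identified with its vertex set. Vertices have types in $\mathbb Z/3$. We write $x\to y$ if $x,y$ are adjacent and $\operatorname{type}(y)=\operatorname{type}(x)+1$.

Let $\Gamma$ be a closed unimodular group of automorphisms preserving the arrows. Discrete groups are the main case. Put $Y=\Gamma\backslash X$, and give the orbit of $x$ the weight $1/|\Gamma_x|$, where $|\cdot|$ is Haar measure. The total weight is $\operatorname{vol}(Y)$, and $\ell^2(Y)$ is the space of $\Gamma$-invariant functions that are square summable for these weights. The adjacency operator
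$$Af(x)=\sum_{y\sim x}f(y)$$
is self-adjoint on $\ell^2(Y)$. Let $r=\|A\|=\max\operatorname{spec}(A)$.

**Theorem 1.1.** *Assume $\operatorname{vol}(Y)=\infty$. Then:*

1. *$[-2q,r]\subseteq\operatorname{spec}(A)$;*
2. *$r$ is not an eigenvalue of $A$.*

In particular, $Y$ has a ground state if and only if it has finite volume. No density, finite generation or torsion hypothesis is made. If a group acts simply transitively on the vertices and preserves the arrows, the theorem applies to the Schreier graph of each of its infinite-index subgroups.

The spectrum of $A$ on the building itself is $[-3q,6q]$ [CM]. The local estimate behind property (T) [CMS, Z] gives $r\le 2q+2\sqrt q\,(q+1)$. Section 4.2 shows that this bound is attained, and that $-2q$ cannot be lowered.

In Section 2 we construct limit operators. These are random, weighted versions of the $\mathcal R$-limits of Breuer, Denisov and Eliaz [BDE, E], formed by local convergence as in [BS, AL]. In Section 3 we prove a structure theorem for the limits. It plays the role that the high entropy method of Einsiedler and Katok [EK] plays in [EFLO]. The combination of a Hopf argument along singular geodesics with groups of projectivities is due to Bader, Caprace and Lécureux [BCL], who used it for lattices. Section 4 completes the proof.

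### 1.2. Preliminaries

We use the following standard facts; see [CM, P, W, BCL]. Each has a dual, obtained by reversing all arrows.

**Links and shapes.** The link of $x$ is the incidence graph of a projective plane of order $q$. Its *points* are the $y$ with $x\to y$, and its *lines* are the $y$ with $y\to x$.

The convex hull $\operatorname{conv}(x,y)$ is a flat parallelogram, possibly degenerate. Its shape is $\sigma(x,y)=(m,n)$ if its sides issuing from $x$ consist of $m$ forward arrows and $n$ backward arrows. Put $S_\lambda(x)=\{y:\sigma(x,y)=\lambda\}$. For each $\lambda\le\sigma(x,y)$, coordinatewise, the hull contains exactly one vertex of $S_\lambda(x)$.

**The plane at infinity.** Parallel classes of geodesic rays of forward arrows are the points of a compact projective plane. Classes of rays of backward arrows are its lines. Joining distinct points and intersecting distinct lines are continuous operations [GV].

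The *residue* at $x$ of a point or line at infinity is the first vertex after $x$ on the ray towards it. Taking residues preserves incidence. Two points, or two lines, *agree to level $n$ from $x$* if their rays from $x$ share at least $n$ edges.

Let $\Omega$ be the space of incident pairs $\xi=(p(\xi),l(\xi))$. Each $\xi$ determines a sector based at $x$, with vertices $\xi_x(\lambda)\in S_\lambda(x)$. Write $\Omega_x(y)$ for the set of $\xi$ whose sector at $x$ contains $y$. For fixed $\lambda$, the sets $\Omega_x(y)$ with $y\in S_\lambda(x)$ partition $\Omega$.

For $v$ deep in a sector of $\xi$, the vector
$$H(x,y;\xi)=(H_1,H_2)=\sigma(x,v)-\sigma(y,v)$$
does not depend on $v$. Put $\beta=H_1+H_2$.

If $x\sim x'$ and $\sigma(x,y)\ge(2,2)$, then $\Omega_x(y)=\Omega_{x'}(y)$, and $H(x,x';\cdot)$ equals $\sigma(x,y)-\sigma(x',y)$ on this set. Moreover, $y\in\operatorname{conv}(x,v)$ if and only if $y\in\operatorname{conv}(x',v)$. For such $v$ we have $\sigma(x,v)-\sigma(x',v)=H$.

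**Panel trees.** Let $\zeta$ be a point or line at infinity. The rays towards $\zeta$, modulo eventual coincidence, are the vertices of a $(q+1)$-regular tree $T_\zeta$. Let $\pi_\zeta:X\to T_\zeta$ be the natural map.

The ends of $T_l$ are the points of $l$. Two of them agree to level $n$ from $x$ exactly when the corresponding rays from $\pi_l(x)$ share $n$ edges. In particular, the points of $l$ fall into $(q+1)q^{n-1}$ classes of level $n$.

For $\xi=(p,l)$, the number $H_1(x,y;\xi)$ is the Busemann increment $b(\pi_lx,\pi_ly;p)$ in $T_l$, counted positively towards $p$. The number $H_1+2H_2$ depends only on $x,y,l$.

**Axes.** An *axis* is a sequence $(x_k)_{k\in\mathbb Z}$ with $\sigma(x_j,x_k)=(k-j,0)$ for $j<k$. Equivalently, $x_{k-1}$ and $x_{k+1}$ are a non-incident line and point at $x_k$, for every $k$. An axis runs from a line $l$ at infinity to a point $p\notin l$. A vertex lies on an axis from $l$ to $p$ exactly when their residues there are non-incident.

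For $p\notin l$, these axes are in natural bijection with both $T_l$ and $T_p$. The resulting isomorphism
$$\iota_{p,l}:T_l\to T_p$$
acts on ends by the perspectivity $p'\mapsto pp'$. Compositions of perspectivities that return to $l$ are called *projectivities*. As in every projective plane, they act 3-transitively on the points of $l$.

**Averaging operators.** Put $A_\lambda f(x)=\sum_{y\in S_\lambda(x)}f(y)$, and let $A_1=A_{(1,0)}$ and $A_2=A_{(0,1)}$. Thus $A=A_1+A_2$. The operators $A_1,A_2$ commute, and every $A_\lambda$ is a polynomial in them.

Suppose that
$$A_1\varphi=A_2\varphi=q(z+1+z^{-1})\varphi,\qquad z\ge1.$$
Then $A_\lambda\varphi=c_\lambda\varphi$. For $z>1$ and $m,n\ge1$, Macdonald's formula [CM] reads
$$c_{(m,n)}=q^{m+n}\sum u_1^mu_3^{-n}\prod_{i<j}\frac{u_i-q^{-1}u_j}{u_i-u_j},$$
where $(u_1,u_2,u_3)$ runs over the permutations of $(z,1,z^{-1})$. For $z=1$, the quantity $q^{-m-n}c_{(m,n)}$ is a polynomial with leading part $\frac12(1-q^{-1})^3mn(m+n)$, and $c_{(0,n)}=O(n^2q^n)$.

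Consequently, uniformly for $\lambda=(m,n)\in[N,2N]^2$ as $N\to\infty$,
$$c_\lambda/c_{\lambda-H}\to(qz)^{H_1+H_2}\quad\text{for each fixed }H, \tag{1.1}$$
$$q^mc_{(0,n)}/c_\lambda\to0\quad\text{if }z=1. \tag{1.2}$$

**Mass transport.** Unimodularity of $\Gamma$ gives
$$\sum_{x\in Y}\frac1{|\Gamma_x|}\sum_{y\in X}F(x,y)=\sum_{x\in Y}\frac1{|\Gamma_x|}\sum_{y\in X}F(y,x) \tag{1.3}$$
for every diagonally invariant $F\ge0$ [AL]. In particular, $A_1^*=A_2$ on $\ell^2(Y)$.

### 1.3. Scope and further directions

Theorem 1.1 determines the spectrum above $-2q$ in terms of $r$. It makes no assertion about the spectrum below $-2q$, or about embedded eigenvalues. The incidence argument of Section 3 is specific to projective planes, and we do not treat buildings of other types.

## 2. Limits of approximate ground states

In this section we produce a random building with a positive eigenfunction. We compare its spectrum with that of $Y$, and then represent the eigenfunction by a measure at infinity. From now on $\operatorname{vol}(Y)=\infty$.

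### 2.1. Definitions and notation

Choose strictly positive unit vectors $f_n\in\ell^2(Y)$ with $\langle Af_n,f_n\rangle\to r$. The operator $A_1$ is normal, so its norm equals its numerical radius. Since
$$|\langle A_1f,f\rangle|\le\tfrac12\langle A|f|,|f|\rangle,$$
we have $\|A_1\|=r/2$. Therefore
$$\|(A_i-r/2)f_n\|\to0,\qquad i=1,2. \tag{2.1}$$

Let $\mathcal Z$ be the space of isomorphism classes of triples $(X',\varphi,o)$. Here $X'$ is an Ã₂-building of order $q$, and $\varphi\ge0$ is a function on it with $\varphi(o)=1$. Isomorphisms preserve arrows, and the topology is that of convergence on balls about $o$. A local limit of such buildings is simply connected and has the required links, so it is again such a building.

Choose $o\in Y$ with probability $f_n(o)^2/|\Gamma_o|$. Let $\mathbb P_n$ be the law of $(X,f_n/f_n(o),o)$.

A Borel function of $(X',\varphi)$ and some marked vertices is *equivariant* if it is invariant under isomorphisms. It has *degree $s$* if replacing $\varphi$ by $c\varphi$, with $c>0$, multiplies it by $c^s$.

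**Proposition 2.1.** *A subsequence of $\mathbb P_n$ converges to a probability measure $\mathbb P$. Almost surely, $\varphi>0$ and*
$$A_1\varphi=A_2\varphi=\tfrac r2\varphi.$$
*Every equivariant $F\ge0$ of degree two satisfies*
$$\mathbb E\sum_yF(o,y)=\mathbb E\sum_yF(y,o). \tag{2.2}$$
*Moreover, $r=2q(z+1+z^{-1})$ for some $1\le z\le\sqrt q$.*

*Proof.* Let $b_R$ be the number of vertices in a ball of radius $R$. By (1.3),
$$\mathbb E_n\sum_{d(o,y)\le R}\varphi(y)^2=b_R,$$
$$\mathbb E_n\sum_{d(o,y)\le R}|(A_i-\tfrac r2)\varphi(y)|^2=b_R\|(A_i-\tfrac r2)f_n\|^2.$$
The first identity gives tightness, and the second gives the eigenvalue equations in the limit. Since $\varphi(o)=1$, these equations imply $\varphi>0$ and
$$r^{-1}\le\varphi(y)/\varphi(x)\le r\qquad(x\sim y). \tag{2.3}$$

By (1.3), equation (2.2) holds for $\mathbb P_n$. It passes to the limit for $F=G(x,y)\min(\varphi(x),\varphi(y))^2$, where $G$ is bounded, continuous, of degree zero and of finite range. A monotone class argument and the positivity of $\varphi$ give the general case.

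The Schur test with $\varphi$ shows that the norm of $A$ on $\ell^2(X')$ is at most $r$. Hence $r\ge6q$.

For the upper bound we recall the local argument of Garland and Żuk. Put $M=A/(2(q^2+q+1))$. The random walk on a link has second eigenvalue $\delta=\sqrt q/(q+1)<1/2$. Apply this to the restriction of a real $f$ to each link, and sum using (1.3). This gives
$$\langle Mf,f\rangle\le(1-\delta)\|Mf\|^2+\delta\|f\|^2.$$
Thus $\operatorname{spec}(M)\subseteq[-1,\delta/(1-\delta)]\cup\{1\}$. If $1$ belonged to the spectrum, it would be an eigenvalue with a constant eigenfunction, contradicting infinite volume. The remaining bound is equivalent to $z\le\sqrt q$. ∎

We will use two standard consequences of (2.2). A property that holds almost surely at the root holds almost surely at every vertex. Also, (2.2) is preserved by conditioning on an event that does not depend on the root.

### 2.2. The spectrum of the limit

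For $t\in\mathbb R$, let $\mathcal H_t$ be the Hilbert space of equivariant functions $u(x)$ of degree $1+it$, with $\|u\|^2=\mathbb E|u(o)|^2$. Bounded equivariant real kernels of degree zero and finite range act on $\mathcal H_t$. By (2.2), their adjoints are given by transposition.

Writing $u=\varphi^{1+it}F$ identifies $\mathcal H_t$ with $L^2(\mathcal Z,\mathbb P)$. The adjacency operator becomes
$$A^{(t)}F(o)=\sum_{y\sim o}\varphi(y)^{1+it}F(y),$$
where $F(y)$ denotes the value after moving the root to $y$. These operators are self-adjoint. By (2.3), they depend continuously on $t$ in norm.

The next statement is a weighted version of the spectral inclusion for $\mathcal R$-limits [E, Theorem 1.2].

**Proposition 2.2.** *For every $t$, the spectrum of $A^{(t)}$ is contained in the spectrum of $A$ on $\ell^2(Y)$.*

*Proof.* For bounded continuous $F$ on $\mathcal Z$, put
$$u_n(x)=f_n(x)^{1+it}F(X,f_n/f_n(x),x).$$
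Then $\|u_n\|^2\to\mathbb E|F|^2$. For real $s$,
$$\|(A-s)u_n\|^2=\mathbb E_n\Big|\sum_{y\sim o}\varphi(y)^{1+it}F(y)-sF(o)\Big|^2.$$
The integrands are uniformly integrable, because $\mathbb E_n|A\varphi(o)-r|^2\to0$ by (2.1). They are continuous wherever $\varphi>0$. The right side therefore tends to $\|(A^{(t)}-s)F\|^2$. Such $F$ are dense in $L^2(\mathbb P)$, so Weyl's criterion applies. ∎

### 2.3. The boundary measure

Put $\kappa=qz$, so that $q\le\kappa\le q^{3/2}$. We use a Patterson-type construction.

**Proposition 2.3.** *There are finite measures $\nu_x$ on $\Omega$, depending equivariantly on $(X',\varphi)$ with degree one, such that almost surely*
$$\nu_x(\Omega)=\varphi(x),\qquad \frac{d\nu_y}{d\nu_x}(\xi)=\kappa^{\beta(x,y;\xi)}. \tag{2.4}$$

*Proof.* For $\lambda\ge\sigma(x,y)$, define
$$w^\lambda(x,y)=\frac1{c_\lambda}\sum_{\substack{v\in S_\lambda(x)\\ y\in\operatorname{conv}(x,v)}}\varphi(v). \tag{2.5}$$
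Set $w^\lambda(x,y)=0$ for other $\lambda$. We have $0\le w^\lambda(x,y)\le w^\lambda(x,x)=\varphi(x)$. For large $\lambda$, these numbers are additive under any fixed refinement of the sets $\Omega_x(y)$.

If $x\sim x'$ and $\sigma(x,y)\ge(2,2)$, then for large $\lambda$,
$$c_\lambda w^\lambda(x,y)=c_{\lambda-H}w^{\lambda-H}(x',y),\qquad H=\sigma(x,y)-\sigma(x',y).$$
Let $W_N$ be the average of $w^\lambda$ over $[N,2N]^2$. By (1.1),
$$W_N(x',y)-\kappa^{H_1+H_2}W_N(x,y)\to0.$$

The functions $W_N(o,y)$ are uniformly bounded on the space of doubly rooted triples. By weak compactness and Mazur's lemma, suitable convex combinations of the tails of this sequence converge almost everywhere. They then converge almost surely at all pairs of vertices, to an equivariant function $w$.

The additivity relations define measures with $\nu_x(\Omega_x(y))=w(x,y)$. The last displayed relation gives (2.4) for neighbours, and hence for all $x,y$. ∎

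## 3. A distinguished point or line at infinity

Here we show that the boundary measure is degenerate. We state three lemmas, deduce the structure theorem, and then prove the lemmas.

### 3.1. Statements

The measures $\nu_x$ are mutually equivalent. Let $\mathcal P$ and $\mathcal L$ be the supports of their point and line marginals. Unless another measure is named, "almost every point" and "almost every line" refer to these marginals.

**Theorem 3.1.** *Almost surely, either the points of $\mathcal P$ lie on one line, or the lines of $\mathcal L$ pass through one point.*

Disintegrate $\nu_o$ over its line marginal. For almost every $l$ we obtain a probability measure $\nu_o^l$ on the points of $l$. Denote its support by $R_l$, and define
$$\psi_l(a)=\int\kappa^{b(\pi_lo,a;p)/2}\,d\nu_o^l(p),\qquad a\in T_l.$$
Since $\beta=H_1/2+(H_1+2H_2)/2$, changing the root multiplies $\psi_l$ by a constant, for almost every $l$. Moreover,
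$$\sum_{a'\sim a}\psi_l(a')=(\kappa^{1/2}+q\kappa^{-1/2})\psi_l(a). \tag{3.1}$$
The function $\psi_l$ determines $R_l$. Indeed, the ends beyond the edge $(a,a')$ have positive measure exactly when $\psi_l(a')>\kappa^{-1/2}\psi_l(a)$.

Dually, $R_p$ denotes the support of the conditional measure on the lines through $p$.

**Lemma 3.2.** *Almost surely, for almost every $p$ there is a function $\Psi_p$ on $T_p$ such that $\psi_l\circ\iota_{p,l}^{-1}$ is proportional to $\Psi_p$ for almost every $l\not\ni p$. The dual statement also holds.*

In particular, for almost every $p$,
$$\{pp':p'\in R_l\}\ \text{ is the same for almost all }l\not\ni p, \tag{3.2}$$
and for almost every $l$,
$$\{l\cap l':l'\in R_p\}\ \text{ is the same for almost all }p\notin l. \tag{3.3}$$

Call a nonzero finite measure on points, or on lines, *thick* if there are $C$ and $\kappa'>q$ such that every class of level $n$ from $o$ has measure at most $C(\kappa')^{-n}$. A thick measure on points gives measure zero to every line.

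**Lemma 3.3.** *Suppose that almost surely some point of $\mathcal P$ is not on some line of $\mathcal L$. Then, with positive probability, one of the two marginals of $\nu_o$ has a thick restriction.*

**Lemma 3.4.** *Let $\vartheta$ be a thick measure on points, and let $p_*\in\operatorname{supp}\vartheta$. Every line through $p_*$ is a limit of lines joining two distinct points of $\operatorname{supp}\vartheta$.*

### 3.2. Proof of Theorem 3.1

Suppose that both alternatives fail with positive probability, and condition on this event. The lemmas remain valid for the conditioned law, and the hypothesis of Lemma 3.3 holds.

Reversing the arrows if necessary, fix a realization for which the point marginal has a thick restriction $\vartheta$ and Lemma 3.2 holds.

*Step 1: $R_l$ is the whole of $l$, for almost every $l$.*

Choose $p,p'$ independently according to $\vartheta$, normalized. Choose $l'\ni p'$ according to the conditional measure at $p'$. Almost surely $p'\in R_{l'}$. Also $p\notin l\cup l'$, because lines are $\vartheta$-null. By (3.2) and Fubini's theorem, for almost every $l$,
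$$pp'\cap l\in R_l\qquad\text{for }\vartheta\otimes\vartheta\text{-almost every }(p,p').$$
By continuity, this holds for all distinct $p,p'\in\operatorname{supp}\vartheta$ with $pp'\ne l$.

Choose $p_*\in\operatorname{supp}\vartheta\setminus l$. By Lemma 3.4, the closed set $R_l$ contains the intersection of $l$ with every line through $p_*$. This proves the claim. In particular, $\mathcal P$ contains every point of every line in $\mathcal L$.

*Step 2: both marginals have full support.*

Take a typical pair $l\ne l'$. By Step 1, the conditional measure on $l'$ gives positive mass to the complement of $l$. We may therefore choose a typical $p'\in l'\setminus l$, for which $l'\in R_{p'}$.

By (3.3), the line joining $p$ to $l\cap l'$ belongs to $R_p\subseteq\mathcal L$ for almost every $p\notin l$. By continuity,
$$l\ne l'\in\mathcal L,\quad p\in\mathcal P\setminus l\quad\Longrightarrow\quad\text{the line joining }p\text{ to }l\cap l'\text{ lies in }\mathcal L. \tag{3.4}$$

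The set $\mathcal L$ contains three non-concurrent lines, which form a triangle. All points of its sides lie in $\mathcal P$. By (3.4), every line through a vertex of this triangle lies in $\mathcal L$. Hence $\mathcal P$ contains every point of the plane.

Every point is now the intersection of two distinct lines of $\mathcal L$. Applying (3.4) again shows that $\mathcal L$ contains every line.

*Step 3: the contradiction.*

Fix a typical line $l_0$. Consider chains
$$l_0,\ p_1,\ l_1,\ \ldots,\ p_k,\ l_0$$
whose consecutive terms are non-incident. Each chain defines an automorphism of $T_{l_0}$. By Lemma 3.2, for almost every chain this automorphism preserves $\psi_{l_0}$ up to a scalar.

The automorphism depends continuously on the chain. Indeed, its value on each end does, and every vertex is the median of three ends. By Step 2, *every* projectivity of $l_0$ therefore preserves $\psi_{l_0}$ up to a scalar.

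By 3-transitivity, any two neighbours of a vertex $a$ are interchanged by a projectivity fixing $a$. Thus $\psi_{l_0}$ has the same value at all neighbours of $a$. Applying (3.1) at both ends of an edge gives
$$\kappa^{1/2}+q\kappa^{-1/2}=q+1.$$
Hence $\kappa=1$ or $\kappa=q^2$. This contradicts $q\le\kappa\le q^{3/2}$. ∎

### 3.3. Proofs of the lemmas

Let $\mathbb Q$ be the finite measure on tuples $(X',\varphi,o,\xi,\eta)$ obtained by restricting
$$d\mathbb P\,d\nu_o(\xi)\,d\nu_o(\eta)$$
to the event that $o$ lies on an axis from $l(\eta)$ to $p(\xi)$. Denote this axis by $(x_k)$, with $x_0=o$. Let $S$ move the root to $x_1$ and renormalize $\varphi$.

We have $\beta(x_0,x_1;\xi)=1$ and $\beta(x_0,x_1;\eta)=-1$. By (2.4), the measures $\nu_{x_0}\otimes\nu_{x_0}$ and $\nu_{x_1}\otimes\nu_{x_1}$ agree on the pairs having an axis through the edge $(x_0,x_1)$. These products have degree two. Hence (2.2) shows that the invertible map $S$ preserves $\mathbb Q$.

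*Proof of Lemma 3.2.* Fix $R$. For $l\not\ni p$, normalize $\psi_l\circ\iota_{p,l}^{-1}$ to equal one at $\pi_p(o)$. Let $V(p,l)$ be its restriction to the ball of radius $R$ about $\pi_p(o)$. Put
$$\Delta(p,l,l')=\min\{1,\|V(p,l)-V(p,l')\|_\infty\}.$$
For $n\ge0$, let $C_n=\Omega_{x_1}(x_{-n})$, and define, $\mathbb Q$-almost everywhere,
$$D_n=\frac1{\nu_o(C_n)}\int_{C_n}\Delta\big(p(\xi),l(\eta),l(\eta')\big)\,d\nu_o(\eta').$$
For $n\ge1$, the set $C_n$ consists of the $\eta'$ whose line agrees with $l(\eta)$ to level $n$ from $o$. Martingale convergence, for fixed $(X',\varphi,o,\xi)$, and dominated convergence give $\int D_n\,d\mathbb Q\to0$.

On the other hand:

- $C_n=\Omega_{x_{-n+1}}(x_{-n})$;
- $\nu_o$ and $\nu_{x_{-n}}$ are proportional on $C_n$;
- $\pi_{p(\xi)}(x_{-n})=\pi_{p(\xi)}(o)$.

Thus $D_n=D_0\circ S^{-n}$. Invariance of $\mathbb Q$ forces $D_0=0$ almost everywhere.

As $R$ is arbitrary, the required proportionality holds for almost all lines whose residue at $o$ is non-incident with that of $p$. It therefore holds with any vertex in place of $o$. As that vertex moves along a ray to $p$, these sets of lines increase. Their union consists of all $l\not\ni p$, since the ray eventually coincides with an axis from $l$ to $p$. This proves the lemma, and the dual proof is identical. ∎

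*Proof of Lemma 3.3.* By hypothesis, some vertex lies on an axis from a line of $\mathcal L$ to a point of $\mathcal P$. Lying on such an axis is an open condition on the point and the line. By (2.2), it follows that $\mathbb Q\ne0$.

We first show that $z>1$. The total mass of $\mathbb Q$ is
$$\mathbb E\sum_{y:\,o\to y}w(o,y)\,\nu_o(\Omega_y(o)). \tag{3.5}$$
Replace $w$ by $w^\lambda$ from (2.5), where $\lambda=(m,n)$. For each $v$ in that sum, let $u$ be the vertex of $\operatorname{conv}(o,v)$ in $S_{(m,0)}(o)$. Then $v\in S_{(0,n)}(u)$, and
$$\nu_o(\Omega_y(o))=\nu_o(\Omega_u(o))=\kappa^m\nu_u(\Omega_u(o)).$$
The modified expression is therefore at most
$$\frac{\kappa^mc_{(0,n)}}{c_\lambda}\;\mathbb E\sum_{u\in S_{(m,0)}(o)}\varphi(u)\,\nu_u(\Omega_u(o)).$$
By (2.2), the expectation equals $\mathbb E\sum_{u\in S_{(0,m)}(o)}\nu_o(\Omega_o(u))=1$. If $z=1$, then (1.2) and the construction of $w$ show that (3.5) vanishes. Hence $z>1$, and so $\kappa>q$.

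Now apply Birkhoff's theorem to the bounded function $\log(\varphi(x_1)/\varphi(x_0))$. There is a function $\chi$ such that, $\mathbb Q$-almost everywhere,
$$\frac1n\log\varphi(x_{\pm n})\to\pm\chi.$$
By (2.4),
$$\nu_o(\Omega_o(x_{\pm n}))\le\kappa^{-n}\varphi(x_{\pm n}).$$

Fix $q<\kappa'<\kappa$. Suppose that $\chi\le0$ on a set of positive measure. Then, with positive probability, a set of points of positive marginal measure satisfies $\nu_o(\Omega_o(x_n))\le C(\kappa')^{-n}$ for all $n$, with a common $C$. The restriction to that set is thick. Otherwise $\chi>0$ almost everywhere, and the same argument applies to lines. ∎

*Proof of Lemma 3.4.* We first prove a quantitative form of the fact that two points determine a line.

> Suppose that $p_1,p_2$ agree from $o$ to level exactly $k$, and that lines $m_1\ni p_1$ and $m_2\ni p_2$ agree to level $n\ge k$. Then $p_1p_2$ agrees with $m_1$ to level $n-k$.

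Let $y$ be the last common vertex of the rays from $o$ to $p_1,p_2$. Let $v$ be the common $n$-th vertex of the rays to $m_1,m_2$. In each of the sectors $(p_i,m_i)$ at $o$, the vertices $y,v$ have coordinates $(k,0)$ and $(0,n)$. The vertex with coordinates $(k,n-k)$ is the unique vertex of $\operatorname{conv}(y,v)$ in $S_{(0,n-k)}(y)$. It is therefore the same in both sectors. Thus $m_1,m_2$ agree to level $n-k$ from $y$.

Let $y=y_0,y_1,\ldots$ be the ray to $m=p_1p_2$. Since $\pi_m(y_j)=\pi_m(y)$, the residues of $p_1,p_2$ are distinct at every $y_j$. Suppose that $j<n-k$ and that the rays from $y$ to $m_1,m_2$ pass through $y_j$. Their common residue at $y_j$ is incident with both point residues, so it equals $y_{j+1}$.

By induction, $m$ and $m_1$ agree to level $n-k$ from $y$. Both contain $p_1$, and $\pi_{p_1}(y)=\pi_{p_1}(o)$. They therefore agree to the same level from $o$, as claimed.

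The rest is a counting argument in the spirit of Bruck's bound on the order of a subplane. Let $m_*$ be a line through $p_*$, and choose another point $p_0$ on it. Let $W$ be a small neighbourhood of $p_*$ not containing $p_0$. Choose $0<\varepsilon<1$ with $(\kappa')^{1-\varepsilon}>q$.

Partition $W\cap\operatorname{supp}\vartheta$ according to the level-$n$ class of the line $p_0p$. There are at most $2q^n$ parts, so one has measure at least $\vartheta(W)/(2q^n)$. For large $n$, thickness implies that this part contains points $p_1,p_2$ agreeing only to a level $k\le(1-\varepsilon)n$.

By the statement just proved, $p_1p_2$ agrees with $p_0p_1$ to level at least $\varepsilon n$. Let $n\to\infty$, and then shrink $W$ to $p_*$. Since $p_0p_1\to m_*$, the lemma follows. ∎

## 4. The spectrum of the quotient

We now use the distinguished direction to deform the ground state. We then give examples.

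### 4.1. Proof of Theorem 1.1

By Theorem 3.1, almost every $(X',\varphi)$ equivariantly determines a point or a line at infinity. Indeed, a nonempty collinear set is either a single point or determines its line, and dually.

After conditioning on an event of positive probability that does not depend on the root, and reversing the arrows if necessary, we have a distinguished point $p_0$. This conditioning passes to a reducing subspace of each $A^{(t)}$, so Proposition 2.2 remains valid.

Let $\tau x$ be the residue of $p_0$ at $x$. On $\mathcal H_t$ define
$$Uu(x)=q^{-1}u(\tau x),\qquad Bu(x)=\sum_{y\sim x,\ y\sim\tau x}u(y).$$
The preimages of $x$ under $\tau$ are the $q^2$ lines at $x$ not containing $\tau x$. Hence $U^*U=I$. We also have
$$A_2=qU^*+B,\qquad A_1=qU+U^*B,\qquad UB=BU. \tag{4.1}$$

The first identity separates the lines at $x$ according to whether they contain $\tau x$. The second holds because each point other than $\tau x$ lies on exactly $q$ lines not containing $\tau x$. For the third, $\tau$ maps the common neighbours of $x,\tau x$ bijectively onto those of $\tau x,\tau^2x$. Both sets correspond to the neighbours of $\pi_{p_0}(x)$.

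We claim that
$$\varphi(\tau x)=q\varphi(x). \tag{4.2}$$
Regard $\varphi$ as a vector of $\mathcal H_0$, and put $a=r/2$. By (4.1), $A_1-U^*A_2=qU-q(U^*)^2$. Therefore
$$a\varphi-aU^*\varphi=qU\varphi-q(U^*)^2\varphi. \tag{4.3}$$
Applying $U^*$ and using $a=q(z+1+z^{-1})$, we obtain
$$(U^*-1)(U^*-z)(U^*-z^{-1})\varphi=0.$$

If $z=1$, this implies $U^*\varphi=\varphi$, because a contraction has no nontrivial Jordan block at $1$. A contraction and its adjoint have the same fixed vectors, so $U\varphi=\varphi$.

If $z>1$, then $U^*-z$ is invertible. Thus $\varphi=\varphi_1+\varphi_2$, where $U^*\varphi_1=\varphi_1=U\varphi_1$ and $U^*\varphi_2=z^{-1}\varphi_2$. Equation (4.3) shows that $U\varphi_2$ is a multiple of $\varphi_2$. Applying $U^*$ gives $U\varphi_2=z\varphi_2$. Since $U$ is an isometry, $\varphi_2=0$. This proves (4.2).

*Proof of (1).* Let $\mathcal K\subseteq L^2(\mathbb P)$ be the space of functions unchanged when the root moves from $o$ to $\tau o$. It contains the constants. By (4.2), it corresponds in $\mathcal H_t$ to $\ker(U-q^{it})$.

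This eigenspace is invariant under $B$, and $U^*=q^{-it}$ on it. By (4.1), it reduces the adjacency operator, which acts there as
$$2q\cos(t\log q)+(1+q^{-it})B. \tag{4.4}$$
The subspace $\mathcal K$ does not depend on $t$, and $A^{(t)}$ is norm-continuous. Therefore
$$g(t)=\max\operatorname{spec}\big(A^{(t)}|_{\mathcal K}\big)$$
is continuous. Its values lie in $\operatorname{spec}(A)$ by Proposition 2.2.

Since $A^{(0)}1=r$, we have $g(0)=r$. By (4.4), $g(\pi/\log q)=-2q$. The intermediate value theorem gives $[-2q,r]\subseteq\operatorname{spec}(A)$.

*Proof of (2).* Suppose that $r$ is an eigenvalue. Taking the absolute value of an eigenfunction gives a strictly positive unit eigenfunction $f$. Carry out the construction with $f_n=f$ for all $n$.

The limit is then $(X,f)$ itself, with a random root. By equivariance, the distinguished point is fixed by $\Gamma$. Hence $U$ is an isometry of $\ell^2(Y)$, and (4.2) gives
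$$Uf^{1+it}=q^{it}f^{1+it}.$$
Eigenvectors of an isometry with distinct eigenvalues are orthogonal. Thus $f^{1+it}\perp f$ for all small $t\ne0$. But $f^{1+it}\to f$ in $\ell^2(Y)$ by dominated convergence, a contradiction. ∎

### 4.2. Examples

Let $X$ be the building of $\mathrm{PGL}_3(K)$, where $K$ is a non-Archimedean local field with residue field of order $q$. The kernel of the modular function of a parabolic subgroup is closed and unimodular. Its orbits on $X$ are the level sets of a Busemann function.

**The endpoint $-2q$ is optimal.** Take the stabilizer of a flag $\xi$. The orbits of the kernel are the level sets of $\beta(o,\cdot\,;\xi)$. Each vertex has $2$, $2q$ and $2q^2$ neighbours with increments $1$, $0$ and $-1$, respectively. After removing the weights, $A$ becomes a convolution operator on $\ell^2(\mathbb Z)$ with symbol
$$2q+4q\cos\theta.$$
Its spectrum is exactly $[-2q,6q]$.

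**The spectral radius can be maximal.** Take the stabilizer of a point at infinity. The orbits of the kernel are the level sets of $2H_1+H_2$. The increments $2,1,-1,-2$ occur with multiplicities $1,\ q+1,\ q^2+q,\ q^2$. The symbol is now
$$2q\cos2\theta+2\sqrt q\,(q+1)\cos\theta,$$
so $r=2q+2\sqrt q\,(q+1)>6q$.

For $K=\mathbb F_q((t^{-1}))$, this kernel contains $\mathrm{SL}_2(\mathbb F_q[t])\ltimes\mathbb F_q[t]^2$ as a lattice. The $\ell^2$-space of the quotient by that lattice contains the one just described. By Proposition 2.1, it has the same value of $r$. Thus, for discrete groups too, the interval in Theorem 1.1 can extend beyond the spectrum of the building.

## References

[AL] D. Aldous and R. Lyons, *Processes on unimodular random networks*, Electron. J. Probab. 12 (2007).

[BCL] U. Bader, P.-E. Caprace and J. Lécureux, *On the linearity of lattices in affine buildings and ergodicity of the singular Cartan flow*, J. Amer. Math. Soc. 32 (2019).

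[BDE] J. Breuer, S. Denisov and L. Eliaz, *On the essential spectrum of Schrödinger operators on trees*, Math. Phys. Anal. Geom. 21 (2018).

[BS] I. Benjamini and O. Schramm, *Recurrence of distributional limits of finite planar graphs*, Electron. J. Probab. 6 (2001).

[CM] D. I. Cartwright and W. Młotkowski, *Harmonic analysis for groups acting on triangle buildings*, J. Austral. Math. Soc. Ser. A 56 (1994).

[CMS] D. I. Cartwright, W. Młotkowski and T. Steger, *Property (T) and Ã₂ groups*, Ann. Inst. Fourier 44 (1994).

[E] L. Eliaz, *On the essential spectrum of Schrödinger operators on graphs*, Ph.D. thesis, Hebrew University of Jerusalem, 2019, arXiv:1909.10059.

[EFLO] S. Edwards, M. Fraczyk, M. Lee and H. Oh, *Infinite volume and atoms at the bottom of the spectrum*, C. R. Math. 362 (2024).

[EK] M. Einsiedler and A. Katok, *Invariant measures on G/Γ for split simple Lie groups*, Comm. Pure Appl. Math. 56 (2003).

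[FG] M. Fraczyk and T. Gelander, *Infinite volume and infinite injectivity radius*, Ann. of Math. 197 (2023).

[GV] T. Grundhöfer and H. Van Maldeghem, *Topological polygons and affine buildings of rank three*, Atti Sem. Mat. Fis. Univ. Modena 38 (1990).

[P] J. Parkinson, *Spherical harmonic analysis on affine buildings*, Math. Z. 253 (2006).

[W] R. M. Weiss, *The Structure of Affine Buildings*, Princeton University Press, 2009.

[WW] T. Weich and L. L. Wolf, *Absence of principal eigenvalues for higher rank locally symmetric spaces*, Comm. Math. Phys. 403 (2023).

[Z] A. Żuk, *La propriété (T) de Kazhdan pour les groupes agissant sur les polyèdres*, C. R. Acad. Sci. Paris 323 (1996).
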